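\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tL}{\widetilde\Lambda}
\newtheorem{pro}{PROPOSITION}
\newtheorem{lem}{LEMMA}
\newtheorem{thm}{THEOREM}
\numberwithin{equation}{section}

\title{Gaussian unitary ensemble with a spectrum singularity of arbitrary strength and the range of Painlev\'e II asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\hrule\vskip .3cm
\noindent{\bf Abstract } We study the Hankel determinant of size $n$ for the Gaussian weight with a Fisher-Hartwig singularity at $\mu$, of root exponent $2\alpha$ and jump $\omega$, without assuming that $\alpha$ is bounded. For all large $\alpha$ we give an explicit formula, in terms of elliptic integrals and the Barnes $G$-function, with relative error $O(\alpha^{-2})$. The error is uniform in $n\ge1$, $\mu\in\R$ and $\omega\ge0$, and its order is optimal. Thus one formula covers the bulk, the soft edge and the exterior of the spectrum, whatever the ratio $\alpha/n$. At the soft edge we deduce that the asymptotics in terms of the $\sigma$-form of the Painlev\'e II equation, known for bounded $\alpha$, persist for $\alpha=o(n^{1/4})$ and break down when $\alpha$ is of order $n^{1/4}$. For the logarithmic derivative the threshold is $n^{1/3}$. In both cases we compute the leading correction.

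\vspace{.2in}\noindent{\it Keywords: perturbed Gaussian unitary ensemble, Hankel determinant, Fisher-Hartwig singularity, Painlev\'e II equation, uniform asymptotics, loop equations}
\vskip .3cm\hrule

\section{Introduction and statement of results}

The perturbed Gaussian unitary ensemble is the system of $n$ real eigenvalues with joint density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_iw(\lambda_i)$, where
\begin{equation}
w(x)=e^{-x^2}|x-\mu|^{2\alpha}\begin{cases}1,&x\le\mu,\\ \omega,&x>\mu,\end{cases}
\qquad \alpha>-\tfrac12,\quad \mu\in\R .
\end{equation}
Its partition function is $n!$ times the Hankel determinant
\begin{equation}
H_n(\mu;\alpha,\omega)=\det\Big(\int_\R x^{i+j}w(x)\,dx\Big)_{i,j=0}^{n-1},
\end{equation}
which is defined for every complex $\omega$. Sorting the configurations by the number of eigenvalues to the right of $\mu$, and putting $x_i=\lambda_i-\mu$, gives
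\begin{equation}\label{sum}
H_n(\mu;\alpha,\omega)=\sum_{k=0}^n\omega^kZ_{n-k,k},\qquad
Z_{n_-,n_+}=\int\prod_{i<j}(x_j-x_i)^2\prod_{i=1}^ne^{-V(x_i)}\,dx .
\end{equation}
Here $V(x)=(x+\mu)^2-2\alpha\ln|x|$, $n=n_-+n_+$, and the integral is over the chamber $x_1<\dots<x_{n_-}<0<x_{n_-+1}<\dots<x_n$.

For $\mu$ in the bulk of the spectrum, the large-$n$ behavior of $H_n$ is due to Krasovsky \cite{K}, Its and Krasovsky \cite{IK} and Charlier \cite{C}. Charlier and Dea\~no \cite{CD} allowed $\omega$ to be exponentially small in $n$. At the soft edge, Painlev\'e transcendents were found by Forrester and Witte \cite{FW}, by Its, Kuijlaars and \"Ostensson \cite{IKO} and, for a pure jump, in \cite{XZ,BCI}.

In \cite{WXZ}, Wu, Xu and Zhao treated both types of singularity at the edge. For fixed $\alpha$, $\omega\notin(-\infty,0)$ and $\mu=\sqrt{2n}+t/(\sqrt2n^{1/6})$, their result reads
\begin{equation}\label{wxz}
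\frac d{d\mu}\ln H_n=\sqrt{2n}\Big(2\alpha+\frac{\sigma(t)}{n^{1/3}}+\frac{\alpha(t-\sigma'(t))}{n^{2/3}}+O\Big(\frac1n\Big)\Big).
\end{equation}
The function $\sigma(t)=\sigma(t;\alpha,\omega)$ is the solution of the $\sigma$-form of the Painlev\'e II equation
\begin{equation}
(\sigma'')^2+4(\sigma')^3-4t(\sigma')^2+4\sigma'\sigma=4\alpha^2
\end{equation}
specified in \cite[Theorem 1]{WXZ}; it is analytic on the real line.

In \cite{BS}, Bothner and Shepherd obtained the determinant itself, also for one-cut regular potentials. In our normalization, \cite[Theorem 1.7]{BS} gives
\begin{equation}\label{bs}
\ln\frac{H_n(\mu;\alpha,\omega)}{H_n(\mu;0,1)}=\alpha n\ln\frac{en}2+2\alpha tn^{1/3}+\frac{2\alpha^2}3\ln n+\mathcal E(t;\alpha,\omega)+o(1),\qquad \partial_t\mathcal E=\sigma .
\end{equation}
The convergence is locally uniform in $t\in\R$, $\alpha>-\frac12$ and $\omega\notin(-\infty,0)$; see also Theorem 1.5 and Corollary 1.9 there.

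All these results require $\alpha$ to be bounded. A large exponent opens a gap around $\mu$, and the spectrum may then fill one interval or two. Expansions for several intervals of macroscopic size are known \cite{Sh,BG,CFWW}, and so is the behavior near the birth of an interval \cite{Ey,Cl}. When $2\alpha$ is an integer and $\omega=(-1)^{2\alpha}$, $H_n$ is a generalized Hermite polynomial up to a constant. The associated Painlev\'e IV functions were analyzed for $\alpha$ comparable with $n$ in \cite{B,BM}. We also mention \cite{SB} for Painlev\'e II functions with a large parameter and \cite{BSY} for a macroscopic point charge in the plane. These works do not describe the passage from bounded $\alpha$ to $\alpha$ of order $n$ or larger.

In the present paper we remove the restriction on $\alpha$. We find the asymptotics of $H_n$ as $\alpha\to\infty$, uniformly in all the other parameters, and we determine how fast $\alpha$ may grow in the Painlev\'e asymptotics.

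\subsection{Statement of main results}

\subsubsection{Uniform asymptotics of the Hankel determinant}

Let $\alpha>0$, $\mu\in\R$, and let $n_\pm\ge0$ be real with $n=n_-+n_+>0$. Put
\begin{equation}
q(z)=z^2+\mu z-\alpha,\qquad P(z)=q(z)^2-2nz^2+\gamma z .
\end{equation}
We show in Section \ref{s2} that there is exactly one real $\gamma$ for which $P$ has real zeros $a_1\le a_2<0<a_3\le a_4$ and the measure
\begin{equation}
d\nu(x)=\frac{\sqrt{-P(x)}}{\pi|x|}\,dx,\qquad x\in[a_1,a_2]\cup[a_3,a_4],
\end{equation}
has mass $n_-$ on $[a_1,a_2]$ and mass $n_+$ on $[a_3,a_4]$. Define
\begin{equation}\label{FO}
F=\iint\ln|x-y|\,d\nu(x)d\nu(y)-\int V\,d\nu,\qquad \Omega=\int_{a_3}^{a_4}\frac{dx}{\sqrt{-P(x)}},
\end{equation}
\begin{equation}\label{A}
A=\Big(\frac{2\pi}{\Omega}\Big)^{1/2}\Big(\frac{\alpha\, n_-n_+}{\Delta^2}\Big)^{1/12},\qquad \Delta=\prod_{i<j}(a_j-a_i).
\end{equation}
If $n_-$ or $n_+$ vanishes, $\Omega$ and $A$ are defined by continuity; they remain finite and positive. With $G$ the Barnes function, let
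\begin{equation}
g(k)=\frac{k^2}2\ln k-\frac{3k^2}4,\qquad \mathcal C(k)=(2\pi)^{k/2}G(1+k)e^{-g(k)},\qquad \mathcal C(0)=1,
\end{equation}
and finally
\begin{equation}
\widehat Z_{n_-,n_+}=\mathcal C(n_-)\,\mathcal C(n_+)\,A\,e^F .
\end{equation}

\begin{thm}\label{T1}
There are absolute constants $\alpha_0$ and $C$ such that, for all $\alpha\ge\alpha_0$, all $\mu\in\R$ and all integers $n_\pm\ge0$ with $n\ge1$,
\begin{equation}\label{main}
\Big|\ln\frac{Z_{n_-,n_+}}{\widehat Z_{n_-,n_+}}\Big|\le\frac C{\alpha^2},\qquad
\Big|\frac{\partial}{\partial\mu}\ln\frac{Z_{n_-,n_+}}{\widehat Z_{n_-,n_+}}\Big|\le\frac C{\alpha^3\Omega}.
\end{equation}
Consequently, uniformly for $n\ge1$, $\mu\in\R$ and $\omega\in\mathbb C$,
\begin{equation}\label{mainH}
H_n(\mu;\alpha,\omega)=\sum_{k=0}^n\omega^k\widehat Z_{n-k,k}+O\big(\alpha^{-2}H_n(\mu;\alpha,|\omega|)\big).
\end{equation}
The order $\alpha^{-2}$ in \eqref{main} and \eqref{mainH} cannot be improved.
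\end{thm}

No relation between $n$, $\mu$, $\omega$ and $\alpha$ is imposed. For $\omega\ge0$ the error is relative, so the theorem also gives the recurrence coefficient $b_n^2=H_{n+1}H_{n-1}/H_n^2$ of the orthogonal polynomials up to a factor $1+O(\alpha^{-2})$.

\subsubsection{Painlev\'e asymptotics with a growing exponent}

For growing $\alpha$ it is convenient to center the edge with $n+\alpha$ in place of $n$. We write
\begin{equation}\label{scal}
N=n+\alpha,\qquad \mu=\sqrt{2N}+\frac s{\sqrt2N^{1/6}},
\end{equation}
\begin{equation}
\mathcal K_n=(2\pi)^{N/2-\alpha}\,2^{-N^2/2}\,G(1+N)\,(2^{-9}N)^{\alpha^2/6}e^{\alpha\mu^2}.
\end{equation}
For bounded $\alpha$ we have $s=t-\alpha n^{-1/3}+O(n^{-1})$. Hence \eqref{wxz} is equivalent to
\begin{equation}\label{wxz2}
\frac d{d\mu}\ln H_n=2\alpha\mu+\sqrt2N^{1/6}\big(\sigma(s)+O(n^{-2/3})\big).
\end{equation}
By Stirling's formula for $G$, \eqref{bs} says that
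\begin{equation}\label{tau}
\lim_{n\to\infty}\frac{H_n(\mu;\alpha,\omega)}{\mathcal K_n}=\tau(s;\alpha,\omega):=4^{\alpha^2}e^{\mathcal E(s;\alpha,\omega)},\qquad \partial_s\ln\tau=\sigma .
\end{equation}
The coefficients in \eqref{sum} are positive. By Vitali's theorem, $\tau$ therefore extends to an entire function of $\omega$, and the limit holds locally uniformly for all complex $\omega$.

\begin{thm}\label{T2}
Fix $L\ge1$, and let $\alpha\ge-\frac12+\frac1L$, $|s|\le L(1+\alpha)^{2/3}$ and $|\omega|\le L$. Write
\begin{equation}\label{edge}
H_n(\mu;\alpha,\omega)=\mathcal K_n\big[\tau(s;\alpha,\omega)+\varepsilon\,\tau(s;\alpha,|\omega|)\big].
\end{equation}
Then $\varepsilon\to0$, uniformly in these parameters, as $n\to\infty$ and $\alpha/n^{1/4}\to0$. Moreover, there are constants $\alpha_L$ and $C_L$ such that
\begin{equation}\label{rate}
|\varepsilon|\le C_L\big(\alpha^{8/3}n^{-2/3}+\alpha^{-2}\big)\qquad\text{for }\alpha_L\le\alpha\le n^{1/4}.
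\end{equation}
\end{thm}

The next theorem shows that this range of $\alpha$ is sharp, and gives the corresponding range for \eqref{wxz2}.

\begin{thm}\label{T3}
Let $s\in\R$ and $\omega\in\mathbb C\setminus(-\infty,0)$ stay bounded, and let $\alpha\to\infty$ with $\alpha=o(n)$. Then
\begin{equation}\label{br1}
\ln\frac{H_n(\mu;\alpha,\omega)}{\mathcal K_n\,\tau(s;\alpha,\omega)}=-\Big(\frac{27\cdot2^{2/3}}{160}+o(1)\Big)\frac{\alpha^{8/3}}{n^{2/3}}+O(\alpha^{-2}),
\end{equation}
\begin{equation}\label{br2}
\frac d{d\mu}\ln H_n=2\alpha\mu+\sqrt2N^{1/6}\Big[\sigma(s;\alpha,\omega)-\Big(\frac18+o(1)\Big)\frac{\alpha^2}{n^{2/3}}+O(\alpha^{-8/3})\Big].
\end{equation}
In particular, in this regime $H_n\sim\mathcal K_n\tau$ if and only if $\alpha=o(n^{1/4})$, and the bracket in \eqref{br2} equals $\sigma+o(1)$ if and only if $\alpha=o(n^{1/3})$.
\end{thm}

The ranges of Theorems \ref{T1} and \ref{T2} overlap, so together they describe the soft edge for all exponents. We do not treat bounded $\alpha$ away from the edge. We also do not claim that the term $\alpha^{-2}$ in \eqref{rate} is necessary.

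Several ingredients of the proof are known. The sum over fillings goes back to Bonnet, David and Eynard \cite{BDE}. The factor $A$ is Akemann's genus one correction \cite{Ak} for the curve $y^2=P(z)/z^2$, and the factors $\mathcal C$ are the Gaussian integrals familiar from the birth of a cut \cite{Ey}. We use loop equations, as in \cite{J,BG}, and test them against powers of the fluctuation, as in Bourgade, Mody and Pain \cite{BMP}. The uniformity comes from two further points. We work near the vertical line through the singularity, where the loop equation is stable with $\alpha$ as the only large parameter. We then integrate along a curve in the $(\mu,\alpha)$-plane chosen so that no ratio of periods multiplies the error.

The paper is arranged as follows. Section \ref{s2} constructs $\nu$ and proves a differential identity for $A$. Section \ref{s3} derives the corresponding identity for $Z_{n_-,n_+}$ and estimates the difference. The theorems are proved in Section \ref{s4}. The limit $\alpha\to\infty$ with fixed $n$, which supplies the constant of integration, is computed in the Appendix.

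\section{Equilibrium measure and the spectral curve}\label{s2}

In Sections \ref{s2} and \ref{s3}, $f\lesssim h$ means $|f|\le Ch$ with an absolute constant $C$, and $\asymp$ denotes two-sided bounds of this kind. We write
\[\chi_z(x)=\frac z{z-x},\]
and a prime on $\chi_z$ denotes the derivative in $x$.

\subsection{Construction of the measure}

Let $z_-<0<z_+$ be the zeros of $q$. We have $P(z)=z(\gamma-\varphi(z))$ with $\varphi(z)=2nz-q(z)^2/z$, and
\[\gamma_-:=\min_{z<0}\varphi\le2nz_-<0<2nz_+\le\max_{z>0}\varphi=:\gamma_+ .\]
Since $P(0)=\alpha^2>0$, the zeros satisfy $a_1\le a_2<0<a_3\le a_4$ exactly when $\gamma_-\le\gamma\le\gamma_+$. Moreover $a_1=a_2$ precisely at $\gamma_-$, and $a_3=a_4$ precisely at $\gamma_+$.

Let $R=\sqrt P$ be analytic off the two intervals, with $R(0)=\alpha$, and put $Y(z)=R(z)/z$. At infinity $R=-q+n-(\gamma/2+n\mu)/z+O(z^{-2})$, so Cauchy's formula gives
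\begin{equation}\label{R}
R(z)=-q(z)+\int\chi_z\,d\nu,\qquad \nu(\R)=n,\qquad \gamma=-2\int(x+\mu)\,d\nu .
\end{equation}
As $\gamma$ runs from $\gamma_-$ to $\gamma_+$, the mass of $[a_3,a_4]$ decreases strictly from $n$ to $0$. This proves the existence and uniqueness of $\gamma$. From \eqref{R} we also get
\begin{equation}\label{ReR}
\Re R(iy)=\alpha+y^2+\int|\chi_{iy}|^2d\nu,\qquad y\in\R .
\end{equation}

For real $x\ne0$,
\begin{equation}\label{elem}
\int_0^T\frac{dy}{iy-x}=-i\ln T-\frac\pi2\,{\rm sgn}\,x+i\ln|x|+o(1),\qquad T\to\infty .
\end{equation}
Therefore
\begin{equation}\label{I}
\lim_{T\to\infty}\Big(\int_0^T\frac{(R+q)(iy)}{iy}\,dy+in\ln T\Big)=\frac\pi2(n_--n_+)+i\int\ln|x|\,d\nu .
\end{equation}
For fixed $n$, the left side is real-analytic in $(\gamma,\mu,\alpha)$, because $P$ has no imaginary zeros. Its derivatives in $\gamma$ and $\mu$ are $\frac12(\Omega+i\tO)$ and $\Lambda+i\tL$, where
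\begin{equation}
\Omega+i\tO=\int_0^\infty\frac{dy}{R(iy)},\qquad \Lambda+i\tL=\int_0^\infty\Big(1+\frac{q(iy)}{R(iy)}\Big)dy .
\end{equation}
Differentiating the mass $n_+$ in $\gamma$ shows that this $\Omega$ is the period in \eqref{FO}. It is positive by \eqref{ReR}. Hence $\gamma$ is real-analytic in $(n_+,\mu,\alpha)$ for $0\le n_+\le n$. From now on, derivatives in $\mu$ and $\alpha$ are taken at fixed $n_\pm$, unless stated otherwise. Then
\begin{equation}\label{gmu}
\gamma_\mu:=\partial_\mu\gamma=-2\Lambda/\Omega .
\end{equation}
By the mean value theorem, for some $x\in[a_3,a_4]$,
\begin{equation}\label{mv}
n_+=\frac{(a_4-a_3)^2}{8}\,\frac{\sqrt{(x-a_1)(x-a_2)}}x,
\end{equation}
and likewise for $n_-$. So the discriminant $\Delta^2$ has simple zeros at $n_+=0$ and $n_+=n$, and $A$ is positive and real-analytic up to these endpoints.

The function $U(x)=2\int\ln|x-y|\,d\nu(y)-V(x)$ satisfies $U'=2\Re Y$. It therefore takes constant values $U_-$ on $[a_1,a_2]$ and $U_+$ on $[a_3,a_4]$. Thus a variation of $\nu$ affects $F$ to first order only through the two masses, and
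\begin{equation}\label{dF}
\partial_\mu F=\gamma,\qquad \partial_\alpha F=2\int\ln|x|\,d\nu,\qquad \partial_{n_\pm}F=U_\pm .
\end{equation}
By \eqref{I} and \eqref{dF}, $\partial_\alpha\gamma=\partial_\mu\partial_\alpha F=2\tL+\tO\gamma_\mu$. In other words,
\begin{equation}\label{D}
D\gamma=2\tL,\qquad\text{where}\quad D=\partial_\alpha-\tO\,\partial_\mu .
\end{equation}

\subsection{Estimates near the imaginary axis}

Let $S=\{z\ne0:|\Im z|\ge|z|/2\}$. For $z\in S$ and $x\in\R$ we have $|z-x|\asymp|z|+|x|$. Put
\[a=\min_j|a_j|,\qquad \theta(z)=\min(1,|z|/a),\qquad r(z)=|R(z)|,\]
and, for real $x\neq0$,
\begin{equation}\label{Psi}
\Psi(x)=\frac1\Omega\Re\int_0^\infty\frac{\chi_{iy}(x)}{R(iy)}\,dy=\frac1{2\Omega}\int_\R\frac{\chi_{iy}(x)}{R(iy)}\,dy .
\end{equation}

\begin{lem}\label{L1}
For $z\in S$ we have $r(z)\asymp\alpha$ if $|z|\le a$, and
\begin{equation}\label{est}
r(z)\gtrsim\alpha\Big(1+\frac{|z|}a\Big)^{1/2},\qquad \int|\chi_z|^2d\nu\lesssim\theta(z) r(z),\qquad \frac1{\Omega|Y(z)|}\lesssim\theta(z) .
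\end{equation}
Furthermore $0\le\Psi\le1$, $|x\Psi'(x)|\le1$, and
\begin{equation}\label{int}
\int_0^\infty\theta(iy)^{1/2}\Big(\frac\alpha{r(iy)}\Big)^{1/4}\frac{dy}y\lesssim1 .
\end{equation}
\end{lem}

\begin{proof}
Since $\prod a_j=\alpha^2$, we have $r^2\asymp\alpha^2\prod_j(1+|z|/|a_j|)$. This gives the bounds on $r$, and then \eqref{int}.

For the second bound in \eqref{est} we may take $z=iy$. By \eqref{ReR} the integral is at most $\Re R-\alpha$. This is at most $r$, and for $|z|\le a$ it is at most $|P-\alpha^2|/\alpha\lesssim\alpha|z|/a$.

By \eqref{R}, $1/Y$ maps the upper half-plane into itself and behaves like $-1/z$ at infinity. It is analytic at $0$ and vanishes there. Hence $1/Y(z)=\int(t-z)^{-1}d\hat\nu(t)$ for a probability measure $\hat\nu$ on $[a_1,a_2]\cup[a_3,a_4]$ with $\int t^{-1}d\hat\nu=0$. Partial fractions and \eqref{elem} yield
\[\Omega=\pi\int_{t>0}\frac{d\hat\nu(t)}{|t|}=\pi\int_{t<0}\frac{d\hat\nu(t)}{|t|},\qquad \Psi(x)=\frac\pi\Omega\int_{tx<0}\frac{d\hat\nu(t)}{|t|+|x|}.\]
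The bounds on $\Psi$ follow, and so does $1/|Y|\lesssim\Omega$. Finally $\Omega\ge\int_0^a r^{-2}\Re R\,dy\gtrsim a/\alpha$, which gives $1/(\Omega|Y|)\lesssim|z|/a$ for $|z|\le a$.
\end{proof}

\subsection{A differential identity for the amplitude}

The following function will turn out to approximate a variance:
\begin{equation}\label{B}
B(z)=-\frac1{2Y(z)}\int(\chi_z-\Psi)\,\chi_z'\,d\nu .
\end{equation}

\begin{pro}\label{P1}
We have
\begin{equation}\label{idA}
(\Omega\,\partial_\mu-iD)\ln A=\int_0^\infty\frac{B(iy)}{iy\,R(iy)}\,dy .
\end{equation}
\end{pro}

\begin{proof}
By continuity we may assume $n_\pm>0$. As $P=z^4+2\mu z^3+\cdots$,
\[\frac{P'(w)+P'(z)}{2(w-z)}-\frac{P(w)-P(z)}{(w-z)^2}=q(w)-q(z).\]
This is equivalent to the classical relation
\begin{equation}\label{W}
\partial_w\frac{R(w)}{(w-z)R(z)}-\partial_z\frac{R(z)}{(z-w)R(w)}=\frac{q(w)-q(z)}{R(w)R(z)} .
\end{equation}

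We first compute $B$. Let $m(z)=\int(z-x)^{-1}d\nu=Y(z)+q(z)/z$ and $W(w)=\int\Psi(x)(w-x)^{-1}d\nu$. Take $w$ off both axes and write $z=iy$. By \eqref{Psi},
\begin{align*}
2\Omega W(w)&=\int_\R\frac{m(z)-m(w)}{(w-z)Y(z)}\,dy\\
&=\int_\R\Big[\frac1{w-z}-\frac1{Y(z)}+\frac{Y(w)-\alpha/w}{R(z)}-\frac{R(w)}{(w-z)R(z)}\Big]dy .
\end{align*}
Differentiate in $w$ and apply \eqref{W} to the last term. We have $\int_\R(w-z)^{-2}dy=0$, and $R(z)/(z-w)+z$ has the same limit at $\pm i\infty$. Hence, by \eqref{gmu},
\[W'(w)=Y'(w)+\frac\alpha{w^2}-\frac{2q(w)+\gamma_\mu}{2R(w)} .\]
This extends analytically to all nonreal $w$. Since $B=-(\frac12z^2m''+zW')/(2Y)$, we obtain
\[\frac{B}{z^2}=-\frac{R''}{4R}+\frac{2q+\gamma_\mu}{4P}=\frac{P'^2}{16P^2}-\frac{P''}{8P}+\frac{2q+\gamma_\mu}{4P}.\]

Write $\langle f\rangle=\int_0^\infty f(iy)R(iy)^{-1}dy$, so that the right side of \eqref{idA} is $\langle B/z\rangle$. The function $zP'/R^3$ vanishes at $0$ and at infinity. Integrating its derivative gives $\langle zP'^2/P^2\rangle=\frac23\langle(P'+zP'')/P\rangle$. Thus
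\begin{equation}\label{pf}
\Big\langle\frac Bz\Big\rangle=\Big\langle\frac{P'-2zP''+6z(2q+\gamma_\mu)}{24P}\Big\rangle=\sum_{j=1}^4c_j\Big\langle\frac1{z-a_j}\Big\rangle,
\end{equation}
where
\[c_j=\frac1{24}-\frac{a_jP''(a_j)}{12P'(a_j)}+\frac{a_j(2q(a_j)+\gamma_\mu)}{4P'(a_j)} .\]
A limiting case of \eqref{W} is
\[\frac d{dz}\frac{R(z)}{z-a_j}=\frac1{R(z)}\Big(q(z)-q(a_j)-\frac{P'(a_j)}{2(z-a_j)}\Big).\]
Add $1$ to both sides and integrate over $z\in(0,i\infty)$. The result is
\[\Big\langle\frac1{z-a_j}\Big\rangle=\frac2{P'(a_j)}\Big[\Lambda+i\tL-q(a_j)(\Omega+i\tO)-i\frac{q(a_j)}{a_j}\Big].\]
On the other hand, at fixed $z$ we have $\partial_\mu P=z(2q+\gamma_\mu)$ and, by \eqref{D}, $DP=-2q(1+\tO z)+2\tL z$. Differentiating $P(a_j)=0$ and using \eqref{gmu}, we conclude that
\begin{equation}\label{aj}
\Big\langle\frac1{z-a_j}\Big\rangle=(\Omega\,\partial_\mu-iD)\ln|a_j| .
\end{equation}

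Now regard $A$ as a function of $a_1,\dots,a_4$ at fixed $n_\pm$, with $\alpha=(\prod a_j)^{1/2}$. Then
\[\frac{\partial\ln\Delta}{\partial a_j}=\frac{P''(a_j)}{2P'(a_j)},\qquad
\frac{\partial\ln\Omega}{\partial a_j}=\frac1{2\Omega}\Re\Big\langle\frac1{z-a_j}\Big\rangle=-\frac{2q(a_j)+\gamma_\mu}{2P'(a_j)} .\]
Hence $c_j=a_j\,\partial\ln A/\partial a_j$, and \eqref{idA} follows from \eqref{pf}, \eqref{aj} and the chain rule.
\end{proof}

\section{Loop equation analysis of the partition function}\label{s3}

In this section $n_\pm$ are integers, $\alpha\ge1$, and we drop the subscripts of $Z$ and $\widehat Z$. Expectations and the norms $\|\cdot\|_p$ refer to the probability measure on the chamber whose density is the integrand in \eqref{sum} divided by $Z$.

\subsection{Loop equations and a differential identity}

For $z,w\in S$, define the random variables
\[\rho(z)=\sum_i\chi_z(x_i)-\int\chi_z\,d\nu,\qquad J=\int_0^\infty\frac{\rho(iy)^2}{iy\,R(iy)}\,dy,\]
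\[Q(z)=\frac{\rho(z)^2}{2R(z)}-\frac{\Re J}{2\Omega Y(z)},\qquad
\Gamma(z,w)=-\frac1{2Y(z)}\sum_i\big(\chi_z(x_i)-\Psi(x_i)\big)\chi_w'(x_i).\]
Note that $\rho(\bar z)=\overline{\rho(z)}$ and $\rho\lesssim n$ on $S$.

\begin{lem}\label{L2}
We have
\begin{equation}\label{idZ}
(\Omega\,\partial_\mu-iD)\ln\frac Z{\widehat Z}=\int_0^\infty\frac{\E\rho(iy)^2-B(iy)}{iy\,R(iy)}\,dy .
\end{equation}
Also, for $k\ge0$ and $z,w_1,\dots,w_k\in S$,
\begin{equation}\label{loop}
\E\Big[\big(\rho(z)+Q(z)\big)\prod_{l}\rho(w_l)\Big]=\sum_l\E\Big[\Gamma(z,w_l)\prod_{j\ne l}\rho(w_j)\Big].
\end{equation}
\end{lem}

\begin{proof}
The density vanishes on the boundary of the chamber, so we may integrate by parts along the vector field $\sum_i\chi_z(x_i)\partial_i$. Its divergence with respect to the density is
\[z\Big(\sum_i\frac1{z-x_i}\Big)^2-2q(z)\sum_i\frac1{z-x_i}+2nz+2\alpha\sum_i\frac1{x_i}=2Y\rho+\frac{\rho^2}z-X,\]
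where $X=-\gamma-2\alpha\sum_i1/x_i$. Here we used $R+\rho=-q+\sum_i\chi_z(x_i)$ and $R^2=P$. Thus, for $f$ bounded with bounded gradient,
\begin{equation}\label{ibp}
\E\Big[f\Big(2Y(z)\rho(z)+\frac{\rho(z)^2}z-X\Big)\Big]=-\E\sum_i\chi_z(x_i)\,\partial_if .
\end{equation}
The constant vector field gives $\E\sum_i\alpha/x_i=\E\sum_i(x_i+\mu)$, whence $\E X=\partial_\mu(\ln Z-F)$. The measure $\nu$ and the configuration have the same mass on each half-line, so \eqref{elem} gives
\begin{equation}\label{fill}
\int_0^\infty\frac{\rho(iy)}{iy}\,dy=i\Big(\sum_i\ln|x_i|-\int\ln|x|\,d\nu\Big).
\end{equation}
By \eqref{dF}, the expectation of \eqref{fill} is $\frac i2\partial_\alpha(\ln Z-F)$.

Divide \eqref{ibp} by $R(z)$ and integrate over $z=iy$, $y>0$. Fubini's theorem applies, since $\sum_i(|x_i|+|x_i|^{-1})$ is integrable. For $f=1$ we get $(\Omega\partial_\mu-iD)(\ln Z-F)=\E J$. Subtracting \eqref{idA} proves \eqref{idZ}.

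For real $f$, take the real part of the integrated identity. Since \eqref{fill} is purely imaginary,
\[\E\big[f(\Re J/\Omega-X)\big]=-\E\sum_i\Psi(x_i)\,\partial_if .\]
By linearity this holds for complex $f$. Subtract it from \eqref{ibp}, divide by $2Y(z)$, and take $f=\prod_l\rho(w_l)$ to obtain \eqref{loop}.
\end{proof}

\subsection{Moment bounds}

The Brascamp-Lieb inequality \cite[Theorem 4.1]{BL} states that ${\rm Var}f\le\E\langle\nabla f,(\mathcal H'')^{-1}\nabla f\rangle$ for a probability density $e^{-\mathcal H}$ with $\mathcal H''>0$. It applies on our convex chamber, where $\mathcal H''\ge{\rm diag}(2\alpha/x_i^2)$. Write $|x\nabla f|^2=\sum_ix_i^2|\partial_if|^2$. The inequality, applied to $|f-\E f|^p$, together with H\"older's inequality gives
\[\|f-\E f\|_{2p}^2\le\frac{p^2}{2\alpha}\big\||x\nabla f|\big\|_{2p}^2+\|f-\E f\|_p^2 .\]
Hence, for the bounded functions considered below,
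\begin{equation}\label{BL}
\|f-\E f\|_p\lesssim\alpha^{-1/2}\big\||x\nabla f|\big\|_p,\qquad p=2,4,8,16 .
\end{equation}
Let $T(z)=\sum_i|\chi_z(x_i)|^2$.

\begin{lem}\label{L3}
There is an absolute constant $\alpha_0$ such that, for $\alpha\ge\alpha_0$ and $z,w\in S$,
\begin{equation}\label{mom}
\|\rho(z)\|_4\lesssim\theta(z)^{1/2},\qquad \|Q(z)\|_4+|\E\rho(z)|\lesssim\frac{\theta(z)}\alpha,
\end{equation}
\begin{equation}\label{TG}
\|T(z)\|_{16}\lesssim\theta(z)r(z),\qquad \|\Gamma(z,w)\|_2\lesssim\theta(w)\frac{|Y(w)|}{|Y(z)|}.
\end{equation}
\end{lem}

\begin{proof}
Put $M_1=\sup_S|\E\rho|/\theta$. We first prove the bounds under the assumption $M_1\le1$.

Since $T(iy)=\int|\chi_{iy}|^2d\nu+\Re\rho(iy)$, Lemma \ref{L1} gives $\E T(iy)\lesssim\theta r$. Also $|x\nabla T(iy)|\le2T(iy)$. For $\alpha$ above an absolute constant, \eqref{BL} then yields $\|T(iy)\|_{16}\le2\E T(iy)$. As $T(z)\asymp T(i|z|)$, the first bound in \eqref{TG} follows. So does the second, because $\chi_w'=\chi_w^2/w$ gives
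\[\Gamma(z,w)\lesssim\frac{T(w)}{|w|\,|Y(z)|}.\]
Next, $|x\nabla\rho(z)|^2\lesssim T(z)$, and \eqref{BL} gives the crude bound
\begin{equation}\label{crude}
\|\rho(z)\|_{16}\lesssim(\theta r/\alpha)^{1/2}.
\end{equation}

Let $M_4=\sup_S\|\rho\|_4/\theta^{1/2}$. It is finite, by \eqref{crude} for $|z|\le a$ and by $\rho\lesssim n$ for $|z|\ge a$. H\"older's inequality and \eqref{crude} give
\[\|\rho\|_8^2\le\|\rho\|_4^{1/2}\|\rho\|_{12}^{3/2}\lesssim M_4^{1/2}\,\theta\,(r/\alpha)^{3/4}.\]
By \eqref{int}, $\|J\|_4\lesssim M_4^{1/2}/\alpha$. By \eqref{est}, it follows that
\[\|Q(z)\|_4\lesssim M_4^{1/2}\theta(z)/\alpha .\]
Now apply \eqref{loop} with $(w_1,w_2,w_3)=(z,\bar z,\bar z)$ and use \eqref{TG}:
\[\|\rho\|_4^4\lesssim\|Q\|_4\|\rho\|_4^3+\theta\|\rho\|_4^2 .\]
Thus $M_4^2\lesssim M_4^{3/2}+1$, so $M_4\lesssim1$. The case $k=0$ of \eqref{loop} reads $\E\rho=-\E Q$. This proves \eqref{mom}, and in particular $M_1\le C_1/\alpha$ with an absolute constant $C_1$.

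It remains to remove the assumption. Fix $n_\pm$ and $\mu$. We have $M_1=\sup_S\max(|\E\rho|,a|\E\rho/z|)$. By dominated convergence, $\E\rho$ and $\E\rho/z$ are jointly continuous in $\alpha$ and in $z$ on the closure of $S$ in the Riemann sphere. So $M_1$ is continuous in $\alpha$. By Lemma \ref{L4} in the Appendix, $M_1\to0$ as $\alpha\to\infty$. If $\alpha_0\ge2C_1$, then $M_1$ takes no value in $(\frac12,1]$ for $\alpha\ge\alpha_0$. Hence $M_1\le\frac12$ for all such $\alpha$.
\end{proof}

\subsection{Approximation of the second moment}

\begin{pro}\label{P2}
For $\alpha\ge\alpha_0$ and $z=iy$, $y>0$, we have $\E\rho(z)^2-B(z)\lesssim\theta(z)/\alpha^2$.
\end{pro}

\begin{proof}
By \eqref{loop}, $\E\rho(z)^2=\E\Gamma(z,z)-\E[Q(z)\rho(z)]$. We treat the two terms separately.

\emph{The second term.} Let $z_1,z_2,z_3$ be nonzero and imaginary, labelled so that $|Y(z_1)|$ is the largest of the $|Y(z_j)|$. Write $\rho_j=\rho(z_j)$ and $\theta_j=\theta(z_j)$. By \eqref{loop},
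\[\E[\rho_1\rho_2\rho_3]=-\E[Q(z_1)\rho_2\rho_3]+\E[\Gamma(z_1,z_2)\rho_3]+\E[\Gamma(z_1,z_3)\rho_2].\]
We have $|x\chi_z'|\lesssim1$, $|x\Psi'|\le1$ and $|x\chi_w''|\lesssim|\chi_w'|$. Hence $|x\nabla\Gamma(z_1,z_2)|^2\lesssim T(z_2)/|z_2Y(z_1)|^2\le T(z_2)/r(z_2)^2$. By \eqref{BL} and \eqref{TG},
\[\|\Gamma(z_1,z_2)-\E\Gamma(z_1,z_2)\|_2\lesssim\theta_2^{1/2}/\alpha,\qquad \E\Gamma(z_1,z_2)\lesssim\theta_2,\]
and likewise with $z_3$ in place of $z_2$. Together with \eqref{mom}, this gives
\[\E[\rho_1\rho_2\rho_3]\lesssim(\theta_2\theta_3)^{1/2}/\alpha .\]
In particular $\E\rho(z)^3\lesssim\theta(z)/\alpha$, and $\E[\rho(z)\rho(w)^2]\lesssim\theta(w)^{1/2}/\alpha$ for every imaginary $w$. The definition of $Q$, \eqref{est} and \eqref{int} now give $\E[Q(z)\rho(z)]\lesssim\theta(z)/\alpha^2$.

\emph{The first term.} Let $\vartheta=\E\sum_i\delta_{x_i}-\nu$ and $u(w)=\int\chi_w\,d\vartheta=\E\rho(w)$. From $\chi_w\chi_z=(w\chi_z-z\chi_w)/(w-z)$ and $\chi_z^2=(1-z\partial_z)\chi_z$ we get
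\[\int\chi_w\chi_z^2\,d\vartheta=u(z)-zu'(z)+v(w),\qquad v(w)=z^2\partial_z\frac{u(z)-u(w)}{z-w}.\]
Insert \eqref{Psi} in the definitions of $\Gamma$ and $B$. Since $\int_\R R(it)^{-1}dt=2\Omega$, the term $u-zu'$ cancels, and
\begin{equation}\label{GB}
\E\Gamma(z,z)-B(z)=-\frac1{2R(z)}\Big[v(z)-\frac1{2\Omega}\int_\R\frac{v(it)}{R(it)}\,dt\Big].
\end{equation}
The function $u$ is analytic and $u\lesssim\theta/\alpha$ on $S$. Also $\theta(w)\le\theta(z)(1+|w|/|z|)$. Cauchy's estimates in the disk of radius $y/2$ about $z$ therefore give
\[v(it)\lesssim\frac{\theta(z)}\alpha\,\frac y{y+|t|},\qquad t\in\R .\]
By \eqref{est}, $1/(\Omega r(it))\lesssim\theta(it)/|t|$, and
\[\int_0^\infty\frac y{y+t}\,\theta(it)\frac{dt}t\lesssim1+\ln(1+y/a)\lesssim\frac{r(z)}\alpha .\]
So \eqref{GB} is $O(\theta(z)/\alpha^2)$, as required.
\end{proof}

\section{Proof of the main theorems}\label{s4}

\subsection{Proof of Theorem \ref{T1}: uniform asymptotics}

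By \eqref{idZ}, Proposition \ref{P2} and \eqref{int},
\begin{equation}\label{final}
(\Omega\,\partial_\mu-iD)\ln(Z/\widehat Z)\lesssim\alpha^{-3}\qquad\text{for all }\alpha\ge\alpha_0,\ \mu\in\R .
\end{equation}
The real part is the second bound in \eqref{main}.

Keep $n_\pm$ fixed and follow the curve $d\mu/d\alpha=-\tO$, starting from the given point $(\mu,\alpha)$. By \eqref{ReR},
\[|\tO|\le\int_0^\infty\frac{dy}{\alpha+y^2}=\frac\pi{2\sqrt\alpha}.\]
So the curve exists for all larger $\alpha$, and $\mu=O(\sqrt\alpha)$ along it. By Lemma \ref{L4}, $Z/\widehat Z\to1$ at its far end. Differentiation along the curve is the operator $D$. Integrating the imaginary part of \eqref{final} therefore gives the first bound in \eqref{main}. Summing over $k$ in \eqref{sum} gives \eqref{mainH}.

To see that the order is optimal, take $n_-=0$ and let $\mu\to+\infty$ with $n$ and $\alpha$ fixed. In the variable $2\mu x$, the integral $Z$ becomes the Laguerre integral:
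\[e^{n\mu^2}(2\mu)^{n(n+2\alpha)}Z\to\frac{G(1+n)G(1+n+2\alpha)}{G(1+2\alpha)} .\]
In the same variable $\nu$ tends to the Marchenko-Pastur measure of mass $n$ with endpoints $(\sqrt{n+2\alpha}\pm\sqrt n)^2$, while $a_1=a_2\sim-\mu$. The standard value of the energy of this measure gives
\[F+n\mu^2+n(n+2\alpha)\ln(2\mu)\to g(n)+g(n+2\alpha)-g(2\alpha).\]
Moreover $\Omega\sim\pi/\mu$ and, by \eqref{mv}, $\Delta^2/(n_-n_+)\sim32(n+2\alpha)\mu^6$. Thus $A\to(2\alpha/(n+2\alpha))^{1/12}$. Stirling's series reads
\begin{equation}\label{St}
\ln G(1+k)=g(k)+\frac k2\ln2\pi-\frac{\ln k}{12}+{\rm const}-\frac1{240k^2}+O(k^{-4}).
\end{equation}
It follows that
\[\lim_{\mu\to+\infty}\ln\frac{Z_{0,n}}{\widehat Z_{0,n}}=\frac1{960\alpha^2}-\frac1{240(n+2\alpha)^2}+O(\alpha^{-4}),\]
which is of exact order $\alpha^{-2}$ for $n\ge\alpha$. Since $Z_{0,n}=H_n(-\mu;\alpha,0)$, the same example applies to \eqref{mainH}.\qed

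\subsection{Scaling at the soft edge}

Take $\mu$ as in \eqref{scal} and $(n_-,n_+)=(n-k,k)$. Put
\[\ell=\frac{\alpha^{2/3}}{\sqrt2N^{1/6}},\quad \delta=\Big(\frac\alpha N\Big)^{2/3},\quad \xi=\frac s{\alpha^{2/3}},\quad \kappa=\frac k\alpha,\quad \eta=\frac{\ell(\gamma-2\alpha\mu)}{\alpha^2}.\]
Then $\mu=\sqrt{2N}+\ell\xi$ and $P(\ell\zeta)=\alpha^2p(\zeta)$, where
\begin{equation}
p(\zeta)=1+\eta\zeta+\xi\zeta^2+\zeta^3+\frac\delta4\zeta^2(\zeta+\xi)^2 .
\end{equation}
With $\zeta_j=a_j/\ell$, the mass condition becomes
\begin{equation}\label{kap}
\kappa=\frac1\pi\int_{\zeta_3}^{\zeta_4}\sqrt{-p(\zeta)}\,\frac{d\zeta}\zeta .
\end{equation}

In this subsection $(\xi,\kappa)$ ranges over a compact subset of $\R\times[0,\infty)$, and $0\le\delta\le\delta_0$. The small number $\delta_0$ and all implied constants may depend on this set.

For $\delta=0$, the right side of \eqref{kap} decreases from $\infty$ to $0$ as $\eta$ increases from $-\infty$ to the value at which $\zeta_3=\zeta_4$. It can be written as an integral over a loop around $[\zeta_3,\zeta_4]$, so it is analytic, and its $\eta$-derivative does not vanish. By the implicit function theorem, $\eta$ is real-analytic in $(\xi,\kappa,\delta)$, up to and including $\kappa=0$ and $\delta=0$. The zeros $\zeta_2,\zeta_3,\zeta_4$ stay bounded and away from $0$. Also $\zeta_4-\zeta_3\asymp\sqrt\kappa$ and $\zeta_1=-4/\delta+O(1)$.

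Define the following functions of $(\xi,\kappa,\delta)$:
\[h_0=\int_{\zeta_2}^0\frac{\sqrt p-1}\zeta\,d\zeta-\ln|\zeta_2|,\qquad h_1={\rm p.v.}\int_{\zeta_2}^{\zeta_3}\frac{\sqrt p}\zeta\,d\zeta,\qquad h=2h_0+2\kappa h_1+\frac23\xi\eta .\]
The function $h_0$ is analytic and $h_1$ is continuous. For $\kappa>0$, $\partial_\delta h_1=O(\int_{\zeta_2}^{\zeta_3}p^{-1/2}d\zeta)=O(1+|\ln\kappa|)$. Hence $h$ is uniformly Lipschitz in $\delta$, and it is analytic in $(\xi,\delta)$ when $\kappa=0$.

Regard $f=F-\alpha\mu^2$ as a function of real variables $(\alpha,k,\mu)$ at fixed $N$, so that $n_-=N-\alpha-k$. We use \eqref{dF}, the relation $U'=2Y$ on $(a_2,a_3)$, and
\[\lim_{x\to0}\big(U(x)-2\alpha\ln|x|\big)=2\int\ln|y|\,d\nu(y)-\mu^2 .\]
They give
\begin{equation}\label{df}
\partial_\mu f=\alpha^2\eta/\ell,\qquad \partial_kf=2\alpha h_1,\qquad \partial_\alpha f=2\alpha(h_0-\ln\ell).
\end{equation}
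Consider the path $(t\alpha,\,tk,\,\sqrt{2N}+t^{2/3}\ell\xi)$, $0<t\le1$. Along it $\xi$ and $\kappa$ are constant, while $\delta$ and $\ell$ are multiplied by $t^{2/3}$. By \eqref{df},
\[\frac{df}{dt}=t\alpha^2\big[h(\xi,\kappa,t^{2/3}\delta)-2\ln(t^{2/3}\ell)\big].\]
As $t\to0$, the density of $\nu$ converges boundedly to the semicircle of mass $N$, so $f\to g(N)-\frac12N^2\ln2$. Therefore
\begin{equation}\label{Fedge}
F=\alpha\mu^2+g(N)-\frac{N^2}2\ln2-\alpha^2\ln\ell+\alpha^2\Phi,\qquad \Phi(\xi,\kappa,\delta)=\frac13+\int_0^1t\,h(\xi,\kappa,t^{2/3}\delta)\,dt .
\end{equation}

Next, $\Omega=(\ell/\alpha)\widehat\Omega$ and $\Delta^2=(8N\alpha^2)^2\kappa\widehat\Delta$, where $\widehat\Omega$ and $\widehat\Delta$ are positive analytic functions of $(\xi,\kappa,\delta)$. In \eqref{A} the powers of $\alpha$ cancel, and
\[A=(n_-/N)^{1/12}\widehat A(\xi,\kappa,\delta)\]
with $\widehat A$ positive and analytic. For small $\delta_0$ we have $n_-\ge\alpha$, so \eqref{St} gives
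\[\mathcal C(n_-)(n_-/N)^{1/12}=(2\pi)^{-\alpha-k}\mathcal C(N)\big(1+O(\alpha^{-2})\big).\]
Inserting these formulas into Theorem \ref{T1}, we obtain for $\alpha\ge\alpha_0$
\begin{equation}\label{Zedge}
\frac{Z_{n-k,k}}{\mathcal K_n}=\frac{\mathcal C(k)}{(2\pi)^k}\,(4\alpha^{-2/3})^{\alpha^2}\,\widehat A(\xi,\kappa,\delta)\,e^{\alpha^2\Phi(\xi,\kappa,\delta)+O(\alpha^{-2})},
\end{equation}
\begin{equation}\label{dZedge}
\partial_s\ln\frac{Z_{n-k,k}}{\mathcal K_n}=\alpha^{4/3}\eta(\xi,\kappa,\delta)+\alpha^{-2/3}\partial_\xi\ln\widehat A(\xi,\kappa,\delta)+O(\alpha^{-8/3}).
\end{equation}
Apart from the error terms, $n$ enters the right sides only through $\delta$. By \eqref{df} and \eqref{St} we also have
\begin{equation}\label{ratio}
\frac{Z_{n-k-1,k+1}}{Z_{n-k,k}}=O(1)\exp\Big(2\alpha\int_k^{k+1}h_1(\xi,t/\alpha,\delta)\,dt\Big).
\end{equation}

Finally, $H_n=\det(\mathcal M_-+\omega\mathcal M_+)$, where $\mathcal M_-$ and $\mathcal M_+$ are the positive definite moment matrices of $e^{-x^2}|x-\mu|^{2\alpha}$ on $x<\mu$ and $x>\mu$. Thus
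\begin{equation}\label{prod}
H_n=Z_{n,0}\prod_{j=1}^n(1+\omega t_j),\qquad t_j>0,\qquad \sum_jt_j=\frac{Z_{n-1,1}}{Z_{n,0}},
\end{equation}
where the $t_j$ are the ordered eigenvalues of $\mathcal M_-^{-1}\mathcal M_+$. By Newton's inequalities, the ratio in \eqref{ratio} decreases with $k$ over the whole range $0\le k<n$. For $\alpha>0$, the quadratic form $\mathcal M_-$ increases with $\mu$ and $\mathcal M_+$ decreases. By the min-max principle, each $t_j$ is a nonincreasing, locally Lipschitz function of $\mu$.

\subsection{Proof of Theorem \ref{T2}: Painlev\'e asymptotics}

Constants may now depend on $L$. Suppose that $\alpha_L\le\alpha\le n^{1/4}$ with $\alpha_L$ large. Then $\xi$ is bounded and $\alpha^2\delta\le1$.

For $\delta=0$, as $\eta\to-\infty$ we have $\zeta_2\sim-|\eta|^{1/2}$ and $p=O(|\eta|^{3/2})$ on $[\zeta_2,\zeta_3]$. Hence
\[\partial_\eta h_1=\frac12\int_{\zeta_2}^{\zeta_3}\frac{d\zeta}{\sqrt p}\ge c|\eta|^{-1/4}.\]
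So $h_1(\xi,\kappa,0)\to-\infty$ as $\kappa\to\infty$, uniformly for bounded $\xi$. Choose $\kappa_0>1$ and then $\delta_0$ so that $h_1\le-1$ for $|\kappa-\kappa_0|\le1$ and $\delta\le\delta_0$. Since $\delta\le\alpha^{-2}$, we have $\delta\le\delta_0$ once $\alpha_L$ is large.

By \eqref{ratio} and the monotonicity in $k$, all ratios of consecutive coefficients in \eqref{sum} from $k_0=\lfloor\kappa_0\alpha\rfloor$ on are $O(e^{-2\alpha})$. Therefore
\[\sum_{k>k_0}|\omega|^kZ_{n-k,k}=O(e^{-2\alpha})\,H_n(\mu;\alpha,|\omega|).\]
The same holds for every $n'>n$ with the same $\alpha$ and $s$. For $k\le k_0$, \eqref{Zedge} and the Lipschitz continuity of $\Phi$ and $\ln\widehat A$ in $\delta$ give
\[\frac{Z_{n-k,k}}{\mathcal K_n}=\frac{Z_{n'-k,k}}{\mathcal K_{n'}}\big(1+O(\alpha^2\delta+\alpha^{-2})\big).\]
Sum over $k$ and let $n'\to\infty$, using \eqref{tau} for this fixed $\alpha$. Since $\alpha^2\delta\le\alpha^{8/3}n^{-2/3}$, we obtain \eqref{rate}.

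Given $\epsilon>0$, choose $\alpha'\ge\alpha_L$ with $C_L\alpha'^{-2}<\epsilon/2$. For $\alpha\ge\alpha'$, \eqref{rate} gives $|\varepsilon|<\epsilon$ once $\alpha/n^{1/4}$ is small. For $\alpha\le\alpha'$ the parameters lie in a compact set, on which $\tau(s;\alpha,|\omega|)$ is bounded away from zero. There \eqref{tau} gives $|\varepsilon|<\epsilon$ for large $n$.\qed

\subsection{Proof of Theorem \ref{T3}: the two thresholds}

Now $\xi\to0$ and $\delta\to0$. At $(\xi,\kappa,\delta)=(0,0,0)$,
\[p(\zeta)=(\zeta-b)^2(\zeta+2b),\qquad b=2^{-1/3}.\]
The substitution $\zeta=2b(t^2-1)$ gives
\[h_1(0,0,0)={\rm p.v.}\int_0^{\sqrt{3/2}}\Big(2-4t^2+\frac2{t^2-1}\Big)dt=-\ln(5+2\sqrt6)<-2 .\]
By \eqref{ratio}, $\sum_jt_j=O(e^{-2\alpha})$. The derivatives $\partial_st_j$ exist almost everywhere and have a common sign. So \eqref{dZedge} with $k=0,1$ gives
\[\sum_j|\partial_st_j|=\Big|\partial_s\frac{Z_{n-1,1}}{Z_{n,0}}\Big|=O(\alpha^{4/3}e^{-2\alpha}).\]
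By \eqref{prod}, $\ln(H_n/Z_{n,0})$ and its $s$-derivative are $O(e^{-\alpha})$. Hence \eqref{Zedge} and \eqref{dZedge} with $k=0$ remain true with $H_n$ in place of $Z_{n,0}$.

Let $n\to\infty$ at fixed large $\alpha$ and use \eqref{tau}. This shows that \eqref{Zedge} holds for $\tau$, with $k=\delta=0$. So does \eqref{dZedge} for $\sigma$: integrate it over an interval of values of $s$, pass to the limit, and shrink the interval. Subtracting, we find
\begin{align}
\ln\frac{H_n}{\mathcal K_n\tau}&=\alpha^2\delta\big(\partial_\delta\Phi(0,0,0)+o(1)\big)+O(\alpha^{-2}),\label{c1}\\
\partial_s\ln\frac{H_n}{\mathcal K_n}-\sigma&=\alpha^{4/3}\delta\big(\partial_\delta\eta(0,0,0)+o(1)\big)+O(\alpha^{-8/3}).\label{c2}
\end{align}

It remains to compute the two constants. For $\xi=\kappa=0$ the polynomial $p$ keeps a double zero as $\delta$ varies. Hence $\partial_\delta p=\zeta\,\partial_\delta\eta+\zeta^4/4$ vanishes at $\zeta=b$, and
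\[\partial_\delta\eta(0,0,0)=-\frac{b^3}4=-\frac18 .\]
Then
\[\partial_\delta h(0,0,0)=\int_{-2b}^0\frac{\partial_\delta p}{\zeta\sqrt p}\,d\zeta=-\frac14\int_{-2b}^0\frac{\zeta^2+b\zeta+b^2}{\sqrt{\zeta+2b}}\,d\zeta=-\frac9{40}(2b)^{5/2}.\]
By \eqref{Fedge}, $\partial_\delta\Phi(0,0,0)=\frac38\partial_\delta h(0,0,0)=-27\cdot2^{2/3}/160$. Since $\delta\sim(\alpha/n)^{2/3}$ and $\partial_\mu=\sqrt2N^{1/6}\partial_s$, formulas \eqref{c1} and \eqref{c2} are \eqref{br1} and \eqref{br2}.\qed

\section*{Appendix. Asymptotics for a fixed number of eigenvalues}

\begin{lem}\label{L4}
Fix the integers $n_\pm$, and let $\alpha\to\infty$ with $\mu=O(\sqrt\alpha)$. Then $Z/\widehat Z\to1$ and $\sup_S|\E\rho|/\theta\to0$.
\end{lem}

\begin{proof}
Constants may depend on $n_\pm$ and on the bound for $\mu/\sqrt\alpha$. The zeros $z_\pm$ of $q$ are the minima of $V$ on the two half-lines. Put $d=z_+-z_-$ and $c_\pm=d/|z_\pm|$. Then $|z_\pm|$ and $d$ are of order $\sqrt\alpha$, the $c_\pm$ are of order $1$, and $c_-c_+=d^2/\alpha$. Locally uniformly in $t$,
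\[V(z_\pm+t)=V(z_\pm)+c_\pm t^2+o(1).\]
As $V''\ge2$, Laplace's method applies. With the Gaussian Selberg integral it gives
\[Z\sim e^{F_*}\prod_\pm(2\pi)^{n_\pm/2}(2c_\pm)^{-n_\pm^2/2}G(1+n_\pm),\]
where $F_*=2n_-n_+\ln d-n_-V(z_-)-n_+V(z_+)$. It also gives $\E|1-z_\pm/x_i|\to0$, where the sign is that of $x_i$.

We turn to $\nu$. For $z>0$ we have $q^2/z\ge4|z_-|(z-z_+)^2$, so $\gamma_+\le2nz_++n^2/(4|z_-|)$. The same argument bounds $\gamma_-$, and thus $\gamma=O(\sqrt\alpha)$. It follows that
\[P(z_\pm+t)=d^2\big(t^2-\beta_\pm+o(1)\big)\]
locally uniformly in $t$, with bounded $\beta_\pm$. So two zeros of $P$ lie within $O(1)$ of each of $z_\pm$. Near $z_\pm$, the density of $\nu$ is asymptotic to the semicircle $\frac{c_\pm}\pi\sqrt{2n_\pm/c_\pm-t^2}$. Hence
\[F=F_*+\sum_\pm\Big(g(n_\pm)-\frac{n_\pm^2}2\ln(2c_\pm)\Big)+o(1).\]
Also $\Omega\sim\pi/d$. By \eqref{mv}, $\Delta^2/(n_-n_+)\sim64d^8/(c_-c_+)=64\alpha d^6$, and this remains valid if $n_-$ or $n_+$ is zero. Therefore $A\to1$ and $Z/\widehat Z\to1$.

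Finally, $a$ is of order $\sqrt\alpha$, so $|\chi_z(x)-\chi_z(z_\pm)|=O(\theta(z)\,|1-z_\pm/x|)$ for $z\in S$ and real $x\ne0$. Apply this to each $x_i$ and to each point in the support of $\nu$. The terms $n_\pm\chi_z(z_\pm)$ cancel in $\rho(z)$, and the second claim follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ak} G. Akemann, Higher genus correlators for the Hermitian matrix model with multiple cuts, Nuclear Phys. B 482 (1996), 403--430.
\bibitem{BCI} A. Bogatskiy, T. Claeys and A. Its, Hankel determinant and orthogonal polynomials for a Gaussian weight with a discontinuity at the edge, Comm. Math. Phys. 347 (2016), 127--162.
\bibitem{BDE} G. Bonnet, F. David and B. Eynard, Breakdown of universality in multi-cut matrix models, J. Phys. A 33 (2000), 6739--6768.
\bibitem{BG} G. Borot and A. Guionnet, Asymptotic expansion of matrix models in the multi-cut regime, Forum Math. Sigma 12 (2024), e13.
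\bibitem{BS} T. Bothner and T. Shepherd, Universality for random matrices with an edge spectrum singularity, arXiv:2411.18550.
\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, Comm. Math. Phys. 390 (2022), 1017--1079.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. 22 (1976), 366--389.
\bibitem{B} R. Buckingham, Large-degree asymptotics of rational Painlev\'e-IV functions associated to generalized Hermite polynomials, Int. Math. Res. Not. (2020), 5534--5577.
\bibitem{BM} R. Buckingham and P. D. Miller, Large-degree asymptotics of rational Painlev\'e-IV solutions by the isomonodromy method, Constr. Approx. 56 (2022), 233--443.
\bibitem{BSY} S.-S. Byun, S.-M. Seo and M. Yang, Free energy expansions of a conditional GinUE and large deviations of the smallest eigenvalue of the LUE, arXiv:2402.18983.
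\bibitem{C} C. Charlier, Asymptotics of Hankel determinants with a one-cut regular potential and Fisher-Hartwig singularities, Int. Math. Res. Not. (2019), 7515--7576.
\bibitem{CD} C. Charlier and A. Dea\~no, Asymptotics for Hankel determinants associated to a Hermite weight with a varying discontinuity, SIGMA 14 (2018), 018.
\bibitem{CFWW} C. Charlier, B. Fahs, C. Webb and M. D. Wong, Asymptotics of Hankel determinants with a multi-cut regular potential and Fisher-Hartwig singularities, arXiv:2111.08395.
\bibitem{Cl} T. Claeys, Birth of a cut in unitary random matrix ensembles, Int. Math. Res. Not. (2008), rnm166.
\bibitem{Ey} B. Eynard, Universal distribution of random matrix eigenvalues near the ``birth of a cut'' transition, J. Stat. Mech. (2006), P07005.
\bibitem{FW} P. J. Forrester and N. S. Witte, Application of the $\tau$-function theory of Painlev\'e equations to random matrices: PIV, PII and the GUE, Comm. Math. Phys. 219 (2001), 357--398.
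\bibitem{IK} A. Its and I. Krasovsky, Hankel determinant and orthogonal polynomials for the Gaussian weight with a jump, Contemp. Math. 458 (2008), 215--247.
\bibitem{IKO} A. R. Its, A. B. J. Kuijlaars and J. \"Ostensson, Critical edge behavior in unitary random matrix ensembles and the thirty-fourth Painlev\'e transcendent, Int. Math. Res. Not. (2008), rnn017.
\bibitem{J} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, Duke Math. J. 91 (1998), 151--204.
\bibitem{K} I. Krasovsky, Correlations of the characteristic polynomials in the Gaussian unitary ensemble or a singular Hankel determinant, Duke Math. J. 139 (2007), 581--619.
\bibitem{SB} K. Schmidt and R. Buckingham, Large-parameter asymptotics of generalized Hastings-McLeod functions, arXiv:2404.08142.
\bibitem{Sh} M. Shcherbina, Fluctuations of linear eigenvalue statistics of $\beta$ matrix models in the multi-cut regime, J. Stat. Phys. 151 (2013), 1004--1034.
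\bibitem{WXZ} X.-B. Wu, S.-X. Xu and Y.-Q. Zhao, Gaussian unitary ensemble with boundary spectrum singularity and $\sigma$-form of the Painlev\'e II equation, Stud. Appl. Math. 140 (2018), 221--251.
\bibitem{XZ} S.-X. Xu and Y.-Q. Zhao, Painlev\'e XXXIV asymptotics of orthogonal polynomials for the Gaussian weight with a jump at the edge, Stud. Appl. Math. 127 (2011), 67--105.
\end{thebibliography}

\end{document}
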